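\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\noindent\emph{Proof of Claim.} }{\hfill$\lrcorner$\medskip}
\setenumerate{label=\textit{(\roman*)},itemsep=0pt}

\newcommand{\cmso}{\ensuremath{\mathsf{CMSO}_2}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\dege}{\mathrm{deg}}
\newcommand{\trim}{\mathrm{trim}}
\newcommand{\prune}{\mathrm{prune}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
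\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Sparse induced subgraphs in $P_6$-free graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, McCarty, Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski showed that a maximum weight induced subgraph of bounded degeneracy with a fixed \cmso{} property can be found in polynomial time in $P_6$-free graphs. Their proof builds on the long analysis of potential maximal cliques by Grzesik, Klimo\v{s}ov\'a, Pilipczuk, and Pilipczuk. We give a short proof that needs neither this analysis nor potential maximal cliques. For solutions of treewidth at most $k$, the exponent of the running time is $\Oh(k)$.

The key step is to recurse only into components of $G-N[B]$, where $B$ is connected and its complement has few components. Such a set becomes a module after deleting the neighborhoods of a few vertices, and it can be split into smaller sets of the same kind by a single extremal argument.
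\end{abstract}

\section{Introduction}

A graph is \emph{$P_t$-free} if it has no induced path on $t$ vertices. Fix an integer $k$ and a \cmsotwo{} formula $\phi$ with one free vertex set variable. The input of the $(\tw\leq k,\phi)$-\textsc{MWIS} problem is a graph $G$ with positive integer vertex weights. The task is to find sets $Y\subseteq S\subseteq V(G)$ such that $G[S]$ has treewidth at most $k$ and satisfies $\phi(Y)$, with $Y$ of maximum weight, or to report that no such sets exist. The $(\dege\leq k,\phi)$-\textsc{MWIS} problem is the same with degeneracy in place of treewidth. Special cases include \textsc{Maximum Weight Independent Set} and, by complementation, \textsc{Feedback Vertex Set}.

The standard approach to these problems uses the \emph{potential maximal cliques} (PMCs) of Bouchitt\'e and Todinca~\cite{BT01}. Fomin, Todinca, and Villanger~\cite{FTV} solved $(\tw\leq k,\phi)$-\textsc{MWIS} in time polynomial in the size of the graph and the number of its PMCs. This number can be exponential already in $P_5$-free graphs. Nevertheless, a well-chosen subfamily of PMCs suffices for independent sets, as shown by Lokshtanov, Vatshelle, and Villanger~\cite{LVV} for $P_5$-free graphs and, with far more work, by Grzesik et al.~\cite{GKPP} for $P_6$-free graphs. Abrishami et al.~\cite{ACPRS} replaced PMCs by supersets, called \emph{containers}, and so handled induced subgraphs of bounded treewidth in $P_5$-free graphs. Chudnovsky et al.~\cite{CMPPR} relaxed containers to \emph{carvers} and proved the following.

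\begin{theorem}[\cite{CMPPR}]\label{thm:main}
For all $k$ and $\phi$, the $(\dege\leq k,\phi)$-\textsc{MWIS} problem can be solved in polynomial time on $P_6$-free graphs.
\end{theorem}

Their proof aligns minimal chordal completions with elimination forests of the solution, treats four types of minimal separators, adapts Section~5 of~\cite{GKPP} to most PMCs, and handles the remaining PMCs by a case analysis on a modified clique tree. We know of no other proof. A short argument is available when the clique number is bounded~\cite{PR}, and quasi-polynomial-time algorithms exist for $P_t$-free graphs for every $t$~\cite{GLPPR}.

\subsection{Our contribution}

We give a short proof of Theorem~\ref{thm:main} through the following statement.

\begin{theorem}\label{thm:tw}
For all $k\geq 1$ and $\phi$, the $(\tw\leq k,\phi)$-\textsc{MWIS} problem can be solved on $n$-vertex $P_6$-free graphs with $f(k,\phi)\cdot n^{\Oh(k)}$ arithmetic operations, for some function $f$.
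\end{theorem}

The numbers involved have polynomial bit length. The proof uses no chordal completions, PMCs, or treedepth, and no lemma from~\cite{GKPP} or~\cite{CMPPR}. Its only external ingredients are standard facts on treewidth and \cmso. To deduce Theorem~\ref{thm:main} we use, as does~\cite{CMPPR}, that $P_6$-free graphs of bounded degeneracy have bounded treewidth. The linear exponent is a by-product; in~\cite{CMPPR} the exponent is not estimated.

\subsection{Technical overview}

Let $F$ be the vertex set of an optimal solution. For this overview, think of an independent set.

\paragraph{Blocks.}
We recurse into \emph{blocks}. These are the components of $G-N[B]$, where $B$ is connected and only a bounded number of components of its complement avoid $F$. A block is a module of $G-N[Q]$ for a set $Q$ of bounded size. Consequently, after discarding some vertices outside $F$, it is one of polynomially many sets.

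Blocks also satisfy a dichotomy. A connected subset $A$ of a block $P$ either lies in a smaller block, or can take over the role of $B$ for all components of $P-N[A]$.

\paragraph{Splitting a block.}
We cover $F\cap P$ by as few trimmed smaller blocks as possible, and call them \emph{parts}. Outside one easy case, the parts are pairwise anticomplete, and we have to separate them by deleting the vertices that see two or more parts. Let $x$ be such a vertex. The neighborhoods of three parts cover all such vertices that are nonadjacent to $x$ and share a part with it. Delete these neighborhoods and $N[x]$. Some of the remaining components contain parts, and we would like to add their neighborhoods to the separator. Others are debris from the parts adjacent to $x$, and their neighborhoods may meet $F$.

To tell the two kinds apart, we number the vertices and choose $x$ so that the largest number $t$ in a part adjacent to $x$ is as small as possible. Then all debris is numbered at most $t$, and it suffices to use the components containing a number greater than $t$.

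\paragraph{Ideas taken from earlier work.}
Our dynamic programming is a variant of those in~\cite{ACPRS,CMPPR}. From them we take approximate separators, repeated improvement of a table, and tie-breaking towards a unique optimum. Storing one partial solution per type is standard, see~\cite{FTV}. Modules were used for independent sets in $P_6$-free graphs in~\cite{LPL,GKPP}, and the induced path in Lemma~\ref{lem:module} is the one underlying~\cite[Lemma~4.2]{GKPP}. The use of the few complement components that meet the solution comes from~\cite{GKPP,CMPPR}. Claim~\ref{cl:cover} is in the spirit of the arguments with nested neighborhoods in~\cite{GKPP} and~\cite[Section~5]{CMPPR}. The threshold $t$ was suggested by, and replaces, the vertex-by-vertex reconstruction of PMCs in~\cite{BT02}.

\subsection{Organization}
Section~\ref{sec:prelims} contains preliminaries. Section~\ref{sec:dp} reduces the problem to finding a \emph{splitting family}. Section~\ref{sec:blocks} introduces blocks and Section~\ref{sec:split} shows how to split one. Section~\ref{sec:wrap} assembles the proofs, and Section~\ref{sec:concl} concludes.

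\section{Preliminaries}\label{sec:prelims}

The vertex set of the input graph $G$ is $\{1,\ldots,n\}$, so every nonempty vertex set $D$ has a largest element $\max D$. We write $N[D]$ for the set of vertices that are in $D$ or have a neighbor in $D$, and $N(D)=N[D]\setminus D$. A vertex set is \emph{connected} if it is nonempty and induces a connected graph. Components are identified with their vertex sets. Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is.

A vertex $v\notin D$ is \emph{mixed} on $D$ if it has both a neighbor and a non-neighbor in $D$. If $D$ is connected, there is then an induced path $v\,d\,d'$ with $d,d'\in D$. We also use the following.

\begin{observation}\label{obs:path}
Let $X_1,\ldots,X_6$ be disjoint connected sets such that there is an edge between $X_i$ and $X_j$ exactly when $|i-j|=1$. Then $G$ has an induced $P_6$.
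\end{observation}

Indeed, a shortest path from $X_1$ to $X_6$ inside their union is induced and visits all six sets.

\subsection{Modules}

A \emph{module} of a graph is a nonempty vertex set on which no vertex is mixed. If two modules intersect, their union and intersection are modules. If $M$ is a module of $G$, then every module of $G[M]$ is a module of $G$. The smallest module containing a given nonempty set is found in polynomial time by repeatedly adding mixed vertices.

The \emph{co-components} of a set $B$ are the components of the complement of $G[B]$. They are pairwise complete. If $B\subseteq B'$, then every co-component of $B$ lies inside a co-component of $B'$. The next lemma goes back to Gallai~\cite{Gallai}; we include a proof.

\begin{lemma}\label{lem:gen}
Let $B$ be a connected set with $m$ co-components. There is a nonempty clique $Q\subseteq B$ of size at most $\max(2,m)$ such that $B$ is the only module of $G[B]$ containing $Q$.
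\end{lemma}
\begin{proof}
If $m\geq2$, let $Q$ consist of one vertex from each co-component. Let $M\supseteq Q$ be a module of $G[B]$, and let $C$ be a co-component. Each vertex of $C\setminus M$ has a neighbor in $Q\setminus C$, so it is complete to $M$. As $C\cap M\neq\emptyset$ and $C$ is connected in the complement, $C\subseteq M$. Hence $M=B$.

Now let $m=1$; we may assume $|B|\geq 2$. Suppose that two intersecting proper modules $M,M'$ of $G[B]$ have union $B$, and pick $w\in M'\setminus M$. If $w$ is complete to $M$, then $M\setminus M'$ is complete to $M'$. Otherwise $M\setminus M'$ is anticomplete to $M'$. Both are impossible, since $G[B]$ and its complement are connected. Thus the union of two intersecting proper modules is a proper module, and the maximal proper modules partition $B$. Let $Q$ be the ends of an edge joining two of them.
\end{proof}

\subsection{Treewidth and logic}

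We use standard properties of tree decompositions. Every clique lies in a bag, the nodes whose bags meet a connected set form a subtree, and pairwise intersecting subtrees of a tree have a common node. For fixed $k$, treewidth at most $k$ can be tested in linear time~\cite{Bod}. The next result is needed only for passing from Theorem~\ref{thm:tw} to Theorem~\ref{thm:main}.

\begin{theorem}[\cite{GLPPR}]\label{thm:deg}
For every $\ell$ there is $k$ such that every $P_6$-free graph of degeneracy at most $\ell$ has treewidth at most $k$.
\end{theorem}

The logic \cmso{} is monadic second-order logic with quantification over vertex sets and edge sets and with modular counting; see~\cite{CE}. Having degeneracy at most $k$ and having treewidth at most $k$ are both expressible in it.

A \emph{partial solution} is a pair $\sigma=(S,Y)$ with $Y\subseteq S\subseteq V(G)$, and $S$ is its \emph{support}. It \emph{satisfies} a formula $\psi$ if $G[S]\models\psi(Y)$. Unions of partial solutions are taken coordinatewise, and $\sigma|_K=(S\cap K,Y\cap K)$. We use Courcelle's theorem in the following standard form.

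\begin{proposition}[\cite{Cou,CE}]\label{prop:types}
Fix a \cmso{} formula $\psi$ with one free vertex set variable and an integer $c$. For every graph $G$ and $W\subseteq V(G)$ with $|W|\leq c$, each partial solution with support disjoint from $W$ can be given a \emph{$W$-type}, from a finite set depending only on $\psi$ and $c$, so that the following hold.
\begin{enumerate}
\item Let $\sigma$ and $\sigma'$ have the same $W$-type. Let $\rho$ have support $S_0\supseteq W$, where $S_0\setminus W$ is anticomplete to the supports of $\sigma$ and $\sigma'$. Then $\rho\cup\sigma$ satisfies $\psi$ if and only if $\rho\cup\sigma'$ does.
\item If the support of $\sigma$ induces a graph of treewidth at most $c$, then the $W$-type of $\sigma$, and whether $\sigma$ satisfies $\psi$, can be computed in time $f(\psi,c)\cdot n^{\Oh(1)}$ for some function $f$.
\end{enumerate}
\end{proposition}

Here the type of $(S,Y)$ records which sentences of bounded quantifier rank and moduli hold in $G[S\cup W]$, with $Y$ marked and the vertices of $W$ named in increasing order.

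\section{Dynamic programming}\label{sec:dp}

The following notion plays the role of the carver families of~\cite{CMPPR}. It does not refer to a tree decomposition of $G$.

\begin{definition}\label{def:split}
A family $\cX\subseteq 2^{V(G)}$ is \emph{$k$-splitting} if for every $F\subseteq V(G)$ with $\tw(G[F])\leq k$ there is a family $\cP\subseteq 2^{V(G)}$, containing $V(G)$, with the following property. For every $P\in\cP$ there is $X\in\cX$ such that
\begin{enumerate}
\item $|X\cap F|\leq k+1$, and
\item for every component $J$ of $G-X$ that meets $F\cap P$, there is $P'\in\cP$ with $J\cap F\subseteq P'\subsetneq P$.
\end{enumerate}
\end{definition}

The algorithm is given only $\cX$. The family $\cP$ appears only in the analysis and may be large.

\begin{theorem}\label{thm:dp}
Given a vertex-weighted graph $G$ and a $k$-splitting family $\cX$, where $k\geq1$, the $(\tw\leq k,\phi)$-\textsc{MWIS} problem can be solved with $f(k,\phi)\cdot|\cX|^2\cdot n^{\Oh(k)}$ arithmetic operations.
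\end{theorem}

We prove this in the rest of the section. Let $\psi$ be the conjunction of $\phi$ and a sentence saying that the treewidth is at most $k$. Types refer to Proposition~\ref{prop:types} for $\psi$ and $c=2k+2$.

\subsection{The algorithm}

Let $w$ be the weight function. Define the \emph{value} of a partial solution $(S,Y)$ as
\[ 3^n w(Y)+\sum_{i\in S}3^{i-1}+\sum_{i\in Y}3^{i-1}. \]
Values add up over disjoint supports, and distinct partial solutions have distinct values. A larger $w(Y)$ gives a larger value.

Let $|W|\leq 2k+2$, and let $\cL$ be a set of partial solutions with supports disjoint from $W$. We obtain $\prune_W(\cL)$ by discarding the members whose support induces a graph of treewidth more than $k$, and then keeping the most valuable member of each $W$-type. Its size is bounded in terms of $k$ and $\phi$.

The table has an entry $T[K,W]$ whenever $K$ is $V(G)$ or a component of $G-X$ for some $X\in\cX$, and $W\subseteq V(G)\setminus K$ has size at most $k+1$. The entry is a set of partial solutions with support in $K$. Initially it contains only $\varepsilon=(\emptyset,\emptyset)$.

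The algorithm runs $n$ rounds. In each round it performs the following update for every entry $T[K,W]$, every $X\in\cX$, and every $W'\subseteq X$ of size at most $k+1$. Let $J_1,\ldots,J_m$ be the components of $G-X$. Put $\cL_0=\{\varepsilon\}$ and, for $j=1,\ldots,m$,
\[ \cL_j=\prune_{W\cup W'}\bigl(\{\sigma\cup\tau|_K : \sigma\in\cL_{j-1},\ \tau\in T[J_j,W']\cup\{\varepsilon\}\}\bigr). \]
Add to $T[K,W]$ all unions $\sigma\cup\rho$, where $\sigma\in\cL_m$ and $\rho$ has support in $W'\cap K$. Then apply $\prune_W$ to this entry.

At the end, output the most valuable member of $T[V(G),\emptyset]$ that satisfies $\psi$, or report that there is no solution. The running time is as claimed.

\subsection{Correctness}

The output is always feasible, so assume that a feasible solution exists. Let $\sigma^*$ be the one of largest value, and let $F$ be its support. Call a pair $(K,W)$ \emph{honest} if $|W|\leq 2k+2$ and
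\[ N(K)\cap F\subseteq W\subseteq F\setminus K. \]

\begin{lemma}\label{lem:prune}
Let $(K,W)$ be honest and let all members of $\cL$ have support in $K$. If $\sigma^*|_K\in\cL$, then $\sigma^*|_K\in\prune_W(\cL)$.
\end{lemma}
\begin{proof}
The support of $\sigma^*|_K$ induces a graph of treewidth at most $k$. Suppose that $\sigma\in\cL$ has the same $W$-type and a larger value. The set $(F\setminus K)\setminus W$ is anticomplete to $K$. So, by Proposition~\ref{prop:types}, $\sigma^*|_{V(G)\setminus K}\cup\sigma$ satisfies $\psi$. It is more valuable than $\sigma^*$, a contradiction.
\end{proof}

In particular, once $\sigma^*|_K$ enters an honest entry $T[K,W]$, it stays there. Let $\cP$ be the family given for $F$ by Definition~\ref{def:split}.

\begin{lemma}\label{lem:rounds}
Let $T[K,W]$ be an entry with $(K,W)$ honest, and let $K\cap F\subseteq P\in\cP$. After $|P|$ rounds, $\sigma^*|_K\in T[K,W]$.
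\end{lemma}
\begin{proof}
We use induction on $|P|$. If $K\cap F=\emptyset$, then $\sigma^*|_K=\varepsilon$ is present from the start. Otherwise take $X\in\cX$ as in Definition~\ref{def:split} for $P$, and let $W'=X\cap F$. Consider the update of $T[K,W]$ by $X$ and $W'$ in round $|P|$.

Each pair $(J_j,W')$ is honest. If $J_j$ meets $K\cap F$, then $J_j\cap F$ lies in a smaller member of $\cP$, so $\sigma^*|_{J_j}\in T[J_j,W']$ by induction. Otherwise $\sigma^*|_{K\cap J_j}=\varepsilon$. In both cases $\sigma^*|_{K\cap J_j}$ is among the choices for $\tau|_K$.

Let $K_j=K\cap(J_1\cup\dots\cup J_j)$. A vertex of $N(K_j)$ lies in $N(K)$ or in $X$, so $(K_j,W\cup W')$ is honest. By Lemma~\ref{lem:prune} and induction on $j$, we have $\sigma^*|_{K_j}\in\cL_j$ for all $j$. Taking $\rho=\sigma^*|_{K\cap X}$ adds $\sigma^*|_K$ to $T[K,W]$, and it survives the pruning.
\end{proof}

For $K=P=V(G)$ and $W=\emptyset$, Lemma~\ref{lem:rounds} shows that the algorithm outputs $\sigma^*$. This proves Theorem~\ref{thm:dp}.

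\section{Blocks}\label{sec:blocks}

In this section and the next, we fix a $P_6$-free graph $G$, a set $F\subseteq V(G)$, and a tree decomposition of $G[F]$ of width at most $k$. A set is \emph{bagged} if it is a subset of one of its bags, and \emph{$F$-free} if it is disjoint from $F$. We write $N_F(D)=N_G(D)\cap F$ and $q=k+9$.

\begin{definition}
A connected set is \emph{thin} if at most $8$ of its co-components are $F$-free. A \emph{block} is a component of $G$, or a component of $G-N[B]$ for a thin set $B$.
\end{definition}

Cliques of $G[F]$ have at most $k+1$ vertices, so at most $k+1$ co-components of any set meet $F$. Hence a thin set has at most $q$ co-components.

We produce thin sets as follows. Let $C$ be connected and $\emptyset\neq Z\subseteq C$. Take all co-components of $C$ that meet $F\cup Z$. If this selects only one co-component while $C$ has several, take one more, arbitrarily. Let $\trim(C,Z)$ be the union of the selected co-components. It has the following properties.
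\begin{itemize}[itemsep=0pt]
\item It is a connected module of $G[C]$ containing $(F\cap C)\cup Z$.
\item It has exactly two co-components, or each of its $F$-free co-components meets $Z$.
\end{itemize}
In particular, $\trim(C,\{v\})$ has at most two $F$-free co-components.

\subsection{Guessing trimmed blocks}

\begin{lemma}\label{lem:module}
Every block $P$ is a module of $G-N[Q]$ for some set $Q$ of at most $q$ vertices.
\end{lemma}
\begin{proof}
If $P$ is a component of $G$, take $Q=\emptyset$. Otherwise $P$ is a component of $G-N[B]$ with $B$ thin. Let $Q\subseteq B$ be the clique from Lemma~\ref{lem:gen}, and suppose that some $s\notin N[Q]$ is mixed on $P$. Then $s\in N(B)$, and there is an induced path $s\,p\,p'$ with $p,p'\in P$.

Let $M$ be the component of $G[B\setminus N(s)]$ containing $Q$. As $s$ has a neighbor in $B$, we have $M\neq B$, so $M$ is not a module of $G[B]$. Thus there is an induced path $v\,m\,m'$ with $v\in B\setminus M$ and $m,m'\in M$. By the definition of $M$, the vertex $v$ is adjacent to $s$. Now $p'\,p\,s\,v\,m\,m'$ is an induced $P_6$, a contradiction.
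\end{proof}

For an induced subgraph $H$ of $G$, define a family $\cM(H)$ as follows. For all $Q\subseteq V(G)$ and all nonempty $Q'\subseteq V(H)\setminus N_G[Q]$, both of size at most $q$, it contains the smallest module of $H-N_G[Q]$ that contains $Q'$. This family does not depend on $F$. It has size $n^{\Oh(k)}$ and can be computed in time $n^{\Oh(k)}$.

\begin{lemma}\label{lem:guess}
Let $P$ be a block, $H$ an induced subgraph of $G$, $C$ a component of $G[P\cap V(H)]$, and $v\in C$. Then $\trim(C,\{v\})\in\cM(H)$.
\end{lemma}
\begin{proof}
Take $Q$ from Lemma~\ref{lem:module}. Then $P\cap V(H)$ is a module of $H-N_G[Q]$. Hence so is its component $C$, and so is $D=\trim(C,\{v\})$. The set $D$ is thin; let $Q'\subseteq D$ be the clique from Lemma~\ref{lem:gen}. The smallest module of $H-N_G[Q]$ containing $Q'$ lies inside $D$ and is a module of $G[D]$, so it equals $D$.
\end{proof}

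\subsection{Finding smaller blocks}

Let $P$ be a block. A connected set $A\subseteq P$ is \emph{dominant} in $P$ if $N_F(P)\subseteq N(A)$ and every component of $G[P\setminus N[A]]$ is a component of $G-N[A]$. The next observation is immediate.

\begin{observation}\label{obs:dom}
If $A$ is thin and dominant in $P$, then every component $P'$ of $G[P\setminus N[A]]$ is a block with $P'\subsetneq P$ and $N_F(P')\subseteq N_F(A)$.
\end{observation}

\begin{lemma}\label{lem:grow}
If a connected set $A\subseteq P$ is not dominant in the block $P$, then $A$ is contained in a block $P'\subsetneq P$ with $N_F(P')\subseteq N_F(A)$.
\end{lemma}
\begin{proof}
As $A$ is not dominant, there is $s\in N(P)\setminus N[A]$ that belongs to $F$ or has a neighbor in $P\setminus N[A]$. Let $z=s$ in the first case, and let $z$ be such a neighbor otherwise. Since $N(P)\neq\emptyset$, the block $P$ is a component of $G-N[B]$ for a thin set $B$, and $s\in N(B)$. So $B\cup\{s,z\}$ is connected and disjoint from $N[A]$. Let $C$ be the component of $G-N[A]$ containing it, and let $B'=\trim(C,B\cup\{z\})$.

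We check that $B'$ is thin. This is clear if it has exactly two co-components. Otherwise each of its $F$-free co-components meets $B\cup\{z\}$. In fact each of them meets $B$: either $z\in F$, or $z$ is anticomplete to $B$ and so shares a co-component with $B$. Therefore each of them contains an $F$-free co-component of $B$, and there are at most $8$.

Let $P'$ be the component of $G-N[B']$ containing $A$. It is a block, and $P'\subseteq P$ because $B\subseteq B'$. The inclusion is strict, since $z\in B'$ and $N[z]$ meets $P$. Finally,
\[ N(P')\subseteq N(B')\subseteq N(C)\cup(C\setminus B'), \]
where $N(C)\subseteq N(A)$ and $C\setminus B'$ is $F$-free.
\end{proof}

We now choose the solution vertices that will be put into the separator.

\begin{lemma}\label{lem:bag}
Let $P$ be a block with $N_F(P)$ bagged. There is a bagged set $W\supseteq N_F(P)$ such that every component of $G[(F\cap P)\setminus W]$ is contained in a block $P'\subsetneq P$ with $N_F(P')\subseteq W$.
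\end{lemma}
\begin{proof}
Call a connected set $A\subseteq F\cap P$ \emph{bad} if it is dominant in $P$ and $N_F(A)$ is bagged. If no set is bad, let $W=N_F(P)$. Every component $C$ of $G[F\cap P]$ satisfies $N_F(C)\subseteq W$, so it is not dominant, and Lemma~\ref{lem:grow} applies.

Otherwise let $A$ be an inclusion-wise minimal bad set. Consider the subtree of nodes whose bags meet $A$ and, for each $v\in N_F(A)$, the subtree of nodes whose bags contain $v$. These pairwise intersect, so some bag $W$ contains $N_F(A)$ and meets $A$. As $A$ is dominant, $N_F(P)\subseteq W$.

Let $C$ be a component of $G[(F\cap P)\setminus W]$; then $N_F(C)\subseteq W$. Since $N_F(A)\subseteq W$, either $C\subseteq A\setminus W\subsetneq A$, or $C$ is disjoint from $N[A]$. In the first case $C$ is not dominant, by the minimality of $A$, and Lemma~\ref{lem:grow} applies. In the second case Observation~\ref{obs:dom} applies, because $A\subseteq F$ is thin.
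\end{proof}

\section{Splitting a block}\label{sec:split}

For an induced subgraph $H$ of $G$, let $\cS(H)$ consist of the empty set and all sets of the following two kinds, with neighborhoods taken in $H$.
\begin{enumerate}[label=(\Alph*)]
\item The set $N(D_1)\cup N(D_2)\cup N(D_1\cup D_2\cup Z)$, where $D_1,D_2\in\cM(H)$ and $Z\subseteq V(H)$ has at most four vertices.
\item The set $\Gamma\cup\bigcup_{K\in\cK}N(K)$, where $D_0,D_1,D_2\in\cM(H)$, $x\in V(H)$,
\[ \Gamma=N(D_0)\cup N(D_1)\cup N(D_2), \]
and $\cK$ is the family of components $K$ of $H-(\Gamma\cup N[x])$ with $\max K>\max D_0$.
\end{enumerate}
The sets $D_i$ need not be distinct. Again, $\cS(H)$ does not depend on $F$, has size $n^{\Oh(k)}$, and can be computed in time $n^{\Oh(k)}$.

\begin{proposition}\label{prop:split}
Let $P$ be a block with $N_F(P)$ bagged, and let $W$ be given by Lemma~\ref{lem:bag}. Let $F\cap P\subseteq R\subseteq P$ and $H=G[R\setminus W]$. There is an $F$-free set $X\in\cS(H)$ such that, for every component $J$ of $H-X$ meeting $F$, the set $J\cap F$ is contained in a block $P'\subsetneq P$ with $N_F(P')\subseteq W$.
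\end{proposition}

\begin{proof}
In this proof all vertex sets other than $F$, $W$, $R$ and blocks are subsets of $V(H)$, and neighborhoods without a subscript are taken in $H$. We use three terms.
\begin{itemize}[itemsep=0pt]
\item A set is \emph{small} if it is contained in a block $P'\subsetneq P$ with $N_F(P')\subseteq W$.
\item A set $D$ is \emph{closed} if it is connected and $N(D)$ is $F$-free.
\item A \emph{piece} is a small closed member of $\cM(H)$ with at most two $F$-free co-components.
\end{itemize}
Our goal is an $F$-free $X\in\cS(H)$ such that $J\cap F$ is small or empty for each component $J$ of $H-X$.

\begin{claim}\label{cl:outside}
If $A$ is closed, thin, and not small, then every connected set disjoint from $N[A]$ is small.
\end{claim}
\begin{claimproof}
As $A$ is closed, $N_F(A)$ lies outside $H$. Since $F\cap P\subseteq R$ and $N_F(P)\subseteq W$, this gives $N_F(A)\subseteq W$. By Lemma~\ref{lem:grow}, $A$ is dominant in $P$. Now apply Observation~\ref{obs:dom}.
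\end{claimproof}

\begin{claim}\label{cl:piece}
For every small connected set $A$, some piece contains $A\cap F$ and $\max A$.
\end{claim}
\begin{claimproof}
Let the block $P'$ witness that $A$ is small, and let $C$ be the component of $G[P'\cap V(H)]$ containing $A$. Then $N(C)\cap F\subseteq N_F(P')\subseteq W$. As $W$ is disjoint from $H$, the set $C$ is closed. Let $D=\trim(C,\{\max A\})$. It is small, and it is closed because $C\setminus D$ is $F$-free. By Lemma~\ref{lem:guess}, $D\in\cM(H)$. So $D$ is the required piece.
\end{claimproof}

Call a set \emph{simple} if it is closed and has the form $D_1\cup D_2\cup Z$, where $D_1,D_2$ are pieces, possibly equal, and $Z$ is an $F$-free set of at most four vertices. A simple set is thin. Indeed, each of its $F$-free co-components contains a vertex of $Z$ or an $F$-free co-component of $D_1$ or $D_2$, so there are at most $4+2+2=8$ of them.

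\medskip\noindent\textbf{Case 1. Some simple set $A=D_1\cup D_2\cup Z$ is not small.}
Let $X=N(D_1)\cup N(D_2)\cup N(A)$. This set is $F$-free and of kind~(A). Let $J$ be a component of $H-X$ containing a vertex $v\in F$. If $v\in D_i$, then $J\subseteq D_i$, so $J$ is small. Otherwise $v\notin A$. Then $J$ is disjoint from $N[A]$, and it is small by Claim~\ref{cl:outside}.

\medskip\noindent\textbf{Case 2. Every simple set is small.}
By the choice of $W$, every component of $G[F\cap V(H)]$ is small. So, by Claim~\ref{cl:piece}, $F\cap V(H)$ can be covered by pieces. Choose a covering family $\cD$ of pieces with $|\cD|$ minimum and, subject to that, with $\sum_{D\in\cD}\max D$ maximum. We call its members \emph{parts}. Claim~\ref{cl:piece} lets us replace all parts inside a small connected set by a single piece. Hence:
\begin{equation}\label{eq:ext}
\parbox{0.85\textwidth}{if a small connected set $A$ contains a part $D$, then it contains no other part, and $\max A=\max D$.}
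\end{equation}
The union of two parts that intersect or are joined by an edge would be simple, and hence small. So, by~\eqref{eq:ext}, the parts are pairwise anticomplete.

For a vertex $y$ outside the parts, let $\cD(y)$ be the family of parts in which $y$ has a neighbor. Let $\Omega$ be the set of such vertices $y$ with $|\cD(y)|\geq2$.

\begin{claim}\label{cl:regions}
If a component $L$ of $H-\Omega$ contains a part $D$, then it contains no other part, and $\max L=\max D$.
\end{claim}
\begin{claimproof}
Otherwise $L$ has a vertex that is larger than $\max D$ or has a neighbor in a part other than $D$. Take a shortest path in $L$ from $D$ to such a vertex $v$, and let $Z$ be the set of its vertices outside $D$. The path is induced, so $|Z|\leq4$.

By the choice of the path, $Z$ is disjoint from all parts, so it is $F$-free, and no vertex of $Z\setminus\{v\}$ has a neighbor in a part other than $D$. As $v\notin\Omega$, it has neighbors in at most one part other than $D$. Let $D'$ be this part if it exists, and $D'=D$ otherwise. Then $D\cup D'\cup Z$ is simple, and hence small. This contradicts~\eqref{eq:ext}, since $D'\neq D$ or $v>\max D$.
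\end{claimproof}

Every part lies in a component of $H-\Omega$. So, by Claim~\ref{cl:regions},
\begin{equation}\label{eq:noomega}
\text{if $J$ is connected and disjoint from $\Omega$, then $J\cap F$ is empty or lies in one part.}
\end{equation}
If $\Omega=\emptyset$, we are done with $X=\emptyset$. Otherwise, for $y\in\Omega$ let $t(y)$ be the largest vertex in $\bigcup\cD(y)$. Choose $x\in\Omega$ with $t=t(x)$ minimum, and let $D_0\in\cD(x)$ be the part with $\max D_0=t$. Call a part $D$ \emph{high} if $\max D>t$. By the choice of $x$,
\begin{equation}\label{eq:high}
\text{no part in $\cD(x)$ is high, and each $y\in\Omega\setminus N(D_0)$ has a high part in $\cD(y)$.}
\end{equation}

Let $A=\{x\}\cup\bigcup\cD(x)$. This set is closed, since the parts are closed and cover $F\cap V(H)$. It is thin, since $A\setminus\{x\}$ is disconnected and so $A$ has at most two co-components. It is not small, by~\eqref{eq:ext}. Thus Claim~\ref{cl:outside} applies to $A$. Define
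\[ U=\{y\in\Omega\setminus(N[x]\cup N(D_0)) : \cD(y)\cap\cD(x)\neq\emptyset\}. \]

\begin{claim}\label{cl:cover}
There are parts $D_1,D_2$ with $U\subseteq N(D_1)\cup N(D_2)$.
\end{claim}
\begin{claimproof}
We may assume $U\neq\emptyset$. Choose $u\in U$ with $\cD(u)\cap\cD(x)$ inclusion-wise minimal. Let $D_1\in\cD(u)\cap\cD(x)$, and let $D_2\in\cD(u)$ be high. Suppose that $y\in U$ has no neighbor in $D_1\cup D_2$. By the choice of $u$, there is a part $D_3\in(\cD(y)\cap\cD(x))\setminus\cD(u)$. Now Observation~\ref{obs:path} gives an induced $P_6$. Apply it to
\begin{align*}
&D_2,\ u,\ D_1,\ x,\ D_3,\ y &&\text{if $u$ and $y$ are nonadjacent, and to}\\
&D_0,\ x,\ D_3,\ y,\ u,\ D_2 &&\text{if they are adjacent.}
\end{align*}
This is a contradiction.
\end{claimproof}

Define $\Gamma$ and $\cK$ from $D_0,D_1,D_2,x$ as in~(B), and let $X=\Gamma\cup\bigcup_{K\in\cK}N(K)$. Then $X\in\cS(H)$ and $U\subseteq\Gamma$. Moreover, $\Gamma$ is disjoint from all parts.

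\begin{claim}\label{cl:far}
Every $K\in\cK$ is disjoint from $N[A]$.
\end{claim}
\begin{claimproof}
By definition, $K$ avoids $N[x]$ and $N(D_0)$. As $\max K>t$, it is not contained in $D_0$, so it avoids $N[D_0]$. Suppose that $K$ meets $N[D]$ for some $D\in\cD(x)\setminus\{D_0\}$.

No vertex of $K\cap N[D]$ belongs to $\Omega$, for it would lie in $U\subseteq\Gamma$. So $K$ meets the component $L$ of $H-\Omega$ that contains $D$. By Claim~\ref{cl:regions}, $\max L=\max D<t$, so $K\not\subseteq L$. Hence $K$ contains a vertex $y\in\Omega$. By~\eqref{eq:high}, there is a high part $D'\in\cD(y)$.

Consider the connected set $\{x\}\cup D\cup K\cup D'$. Inside it, all neighbors of $x$ lie in $D$. The parts $D$ and $D'$ are anticomplete and have no common neighbor in this set, as such a vertex would belong to $K\cap N[D]\cap\Omega$. So a shortest path from $x$ to $D'$ within this set has at least five vertices. Since $D_0$ is anticomplete to $D\cup K\cup D'$, a neighbor of $x$ in $D_0$ extends it to an induced path on at least six vertices, a contradiction.
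\end{claimproof}

We check that $X$ is $F$-free. The set $\Gamma$ is $F$-free. For $K\in\cK$ we have $N(K)\subseteq\Gamma\cup N[x]$. Every vertex of $F\cap N[x]$ lies in $A$, and $N(K)\cap A=\emptyset$ by Claim~\ref{cl:far}. So $N(K)$ is $F$-free too.

Finally, let $J$ be a component of $H-X$. If $J\cap\Omega=\emptyset$, then $J\cap F$ is small or empty by~\eqref{eq:noomega}. Otherwise pick $y\in J\cap\Omega$. As $y\notin N(D_0)$, it has a neighbor in a high part. This part avoids $\Gamma\cup N[x]$, so it lies in some $K\in\cK$, and $y\in N[K]$. Since $N(K)\subseteq X$, we get $y\in K$ and $J\subseteq K$. By Claims~\ref{cl:far} and~\ref{cl:outside}, $K$ is small, and hence so is $J\cap F$.
\end{proof}

\section{Wrap up}\label{sec:wrap}

\begin{theorem}\label{thm:family}
Given a $P_6$-free graph $G$ and $k\geq1$, one can compute a $k$-splitting family in time $n^{\Oh(k)}$.
\end{theorem}
\begin{proof}
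Let $\cX$ consist of the empty set and all sets
\[ N_G(R)\cup W\cup X',\quad\text{where } R\in\cM(G),\ W\subseteq V(G),\ |W|\leq k+1,\ X'\in\cS(G[R\setminus W]). \]
This family can be computed in time $n^{\Oh(k)}$. To verify Definition~\ref{def:split}, fix $F$ and a tree decomposition of $G[F]$ of width at most $k$. Let $\cP$ consist of $V(G)$ and all blocks $P$ with $N_F(P)$ bagged. Every component of $G$ belongs to $\cP$. So if $G$ is disconnected, $X=\emptyset$ works for $P=V(G)$.

In all other cases $P\in\cP$ is a block with $N_F(P)$ bagged. Let $R=\trim(P,\{v\})$ for any $v\in P$. Then $F\cap P\subseteq R\subseteq P$, and $R\in\cM(G)$ by Lemma~\ref{lem:guess}. Take $W$ from Lemma~\ref{lem:bag} and $X'\in\cS(G[R\setminus W])$ from Proposition~\ref{prop:split}. Put $X=N_G(R)\cup W\cup X'\in\cX$.

Since $N_F(R)\subseteq N_F(P)\subseteq W$ and $X'$ is $F$-free, we have $X\cap F=W$, which has at most $k+1$ vertices. A component $J$ of $G-X$ that meets $F\cap P$ lies inside $R$, because $N_G(R)\subseteq X$. So it is a component of $G[R\setminus W]-X'$. By Proposition~\ref{prop:split}, $J\cap F$ lies in a block $P'\subsetneq P$ with $N_F(P')\subseteq W$. As $W$ is bagged, $P'\in\cP$.
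\end{proof}

Theorem~\ref{thm:tw} follows from Theorems~\ref{thm:dp} and~\ref{thm:family}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the $(\dege\leq\ell,\phi)$-\textsc{MWIS} problem, and take $k\geq1$ from Theorem~\ref{thm:deg}. Let $\delta$ be a \cmso{} sentence saying that every nonempty vertex set contains a vertex with at most $\ell$ neighbors in it. In a $P_6$-free graph, our problem has the same feasible solutions as $(\tw\leq k,\phi\wedge\delta)$-\textsc{MWIS}. Now apply Theorem~\ref{thm:tw}.
\end{proof}

\section{Conclusions}\label{sec:concl}

The proof of Theorem~\ref{thm:tw} uses $P_6$-freeness in four places: Lemma~\ref{lem:module} and Claims~\ref{cl:regions}, \ref{cl:cover}, and~\ref{cl:far}. The dynamic programming and Lemmas~\ref{lem:grow} and~\ref{lem:bag} are valid in all graphs. Claim~\ref{cl:regions} needs only some bound on the length of induced paths, at the price of larger constants in the definitions of thin and simple sets. The other three arguments are specific to $P_6$, and we do not know how to replace them. It would be interesting to know whether $P_7$-free graphs have $k$-splitting families of polynomial size. For the case of bounded clique number, a polynomial-time algorithm is given in~\cite{CCKPR}.

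\end{document}
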